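# Breaking modulation-based chaotic secure communication with an unknown aperiodic modulating signal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bu and Wang, and then Wu, Hu and Zhang, proposed to protect a Lorenz carrier by multiplying it by a secret periodic signal. Li, Álvarez and Chen estimated this signal from the envelope of the ciphertext, and concluded that an aperiodic one would be needed. This paper proves that aperiodic modulation does not hide the key. If the modulating signal and the plaintext are band-limited, or only piecewise entire, the ciphertext determines both of them, the three Lorenz parameters and the sender's state, up to one sign symmetry. For band-limited signals in a compact class, $O(\log(1/\varepsilon))$ samples with error $\varepsilon$ from any fixed window give all these secrets with error
$$\varepsilon\exp\Big(O\Big(\frac{\log(1/\varepsilon)}{\log\log(1/\varepsilon)}\Big)\Big),$$
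in time polynomial in $\log(1/\varepsilon)$. For chaotic masking this precision is optimal, apart from the constant in the exponent.

## 1. Introduction

Analog chaos-based secure communication rests on the synchronization of two chaotic systems [1]. In chaotic masking the plaintext is added to a chaotic carrier, and in chaotic switching it selects a parameter of the sender [2]. Both can be attacked through return maps [3,9]. Other attacks and countermeasures are surveyed in [10].

One countermeasure, due to Bu and Wang [4], multiplies the carrier by a secret sinusoid. It was broken in [5,6,7], and Wu, Hu and Zhang [6] then added an offset to the sinusoid. Li, Álvarez and Chen [8] showed experimentally that its frequency, phase and offset can still be estimated well enough to restore the return map. Their method relies on periodicity, and they named aperiodic modulation as the next defence. They also observed synchronization with several aperiodic signals. To our knowledge, [8] remains the strongest published attack on this scheme.

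Other known methods leave the aperiodic case open. Short-time statistics [11] can reveal switching bits, but carry no guarantee. The identification attacks of [12,13,14] recover Lorenz parameters from an unmodulated state variable. The constructive identifiability method of [15] uses known plaintext. Here the attacker faces two unknown functions at once, one multiplying the carrier and one added to it.

This paper gives a ciphertext-only attack which goes beyond [8] in four ways.

1. The modulating signal may be aperiodic, may change sign, and may be random and used only once. The plaintext need not be small.
2. All secrets are determined exactly, including the Lorenz parameters and the state. An arbitrarily short segment is enough (Theorem 1).
3. Recovery is stable under noise and takes polynomial time in the number of digits (Theorems 2 and 3).
4. The dependence on the noise level is optimal (Theorem 4).

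The attack uses complex time. The singularities of the carrier accumulate, and at each of them the ciphertext reveals one value of the modulating signal, up to sign and a common factor. The series describing these singularities were found by Tabor and Weiss [16]. Their resummation and clustering are due to Levine and Tabor [17], and their convergence was studied in [18,19]. We prove the forms of these facts that the attack needs.

Section 2 describes the scheme and Section 3 breaks it. Section 4 discusses optimality and limitations, and Section 5 concludes.

## 2. The modulation method and earlier attacks

The sender is the Lorenz system
$$x_1'=\sigma(x_2-x_1),\qquad x_2'=rx_1-x_2-x_1x_3,\qquad x_3'=x_1x_2-bx_3, \tag{1}$$
and the ciphertext is
$$s(t)=g(t)u(t)+m(t),\qquad u=x_1x_3. \tag{2}$$
In chaotic masking, $m$ is the plaintext. In chaotic switching, $m=0$ and $b$ alternates between two values.

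The Bu–Wang scheme uses $g=A\cos(\omega t+\phi_0)$, and the attacks in [5,6,7] exploit its regular zeros or its spectral line. The Wu–Hu–Zhang scheme uses
$$g=A(\cos(\omega t+\phi_0)+M),\qquad M>1. \tag{3}$$
The attack in [8] averages $|s|$ to estimate $\omega$ and $\phi_0$, and then searches for $M$ by inspecting return maps.

Write $\theta=(\sigma,r,b,\mathbf x(0))\in\mathbb R^6$. We call $\theta$ **admissible** if
$$\sigma,r,b>0,\qquad (2\sigma-b)(3\sigma+b-1)\ne0,$$
and $x_1$ is not constant. The product is nonzero whenever $\sigma>b+1$. This includes the values $\sigma=16$, $b\in\{4,4.4\}$ used in [4,6,8]. The condition on $x_1$ excludes only the equilibria and the $x_3$-axis. Admissible data form an open set, and no ergodic or mixing property will be assumed.

A **transmission** is a triple $Z=(\theta,g,m)$. Its **mirror image** is obtained by changing the signs of $x_1$, $x_2$ and $g$. It has the same parameters, plaintext and ciphertext.

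Recall that a bounded band-limited signal extends to an entire function, whatever its bandwidth.

## 3. Breaking the scheme with an unknown modulating signal

### 3.1. The singularities of the carrier

Put
$$X=\frac{x_1}{2i},\quad w=\sigma x_3+2X^2,\quad p=\sigma+1,\quad q=\sigma(r-1),\quad k=4\sigma-2b.$$
Then (1) becomes
$$X''+pX'-qX=2X^3-wX,\qquad w'+bw=-kX^2. \tag{4}$$
The carrier is a linear expression in $X$:
$$V:=\frac{\sigma u}{2i}=qX-pX'-X''. \tag{5}$$

We consider (4) for all $\mu=(p,q,b,k)\in\mathbb C^4$. Under $t=\hat t+\lambda\xi$, the pair $(\lambda X,\lambda^2w)$ solves (4) in the variable $\xi$, with parameters $(\lambda p,\lambda^2q,\lambda b,\lambda k)$.

At $\mu=0$, $w$ is a constant $v$ and the first equation is
$$F''=2F^3-vF,\qquad\text{with first integral}\quad H=F'^2-F^4+vF^2. \tag{6}$$
A nonconstant solution is elliptic if $H(v^2-4H)\neq0$. Otherwise, up to sign and translation, it is $\nu/\sin\nu\xi$ with $\nu^2=v$, or $\nu\coth\nu\xi$ with $2\nu^2=v$, or $1/\xi$ with $v=0$. Thus every nonconstant solution is meromorphic and has a pole. Its poles are simple with residue $\pm1$, and it is periodic if $v\ne0$.

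For general $\mu$, let $\tau=t-t_*$ and $L=\log\tau$. We look for solutions
$$X=\sum_{j\ge0}X_j(L)\tau^{j-1},\qquad w=\sum_{j\ge1}W_j(L)\tau^{j-2},\qquad X_0=1, \tag{7}$$
with polynomial coefficients. Write $\partial=d/dL$ and
$$h=k+3b-p,\qquad \alpha=-kh/18.$$
For the Lorenz system $h=3\sigma+b-1$, so admissibility gives $\alpha\ne0$. The next lemma follows [19], where the classical parameters are treated.

**Lemma 1.** *The formal solutions (7) are parametrized by $\beta=X_2(0)$ and $\gamma=X_4(0)$. They satisfy $\deg X_j,\deg W_j\le j/2$ and*
$$X_1=(k-p)/6,\qquad X_2=\alpha L+\beta,\qquad \partial X_3=-\alpha h/2. \tag{8}$$
*For $(\mu,\beta,\gamma)$ in a bounded set there is $K$ such that the absolute values of the coefficients of $X_j$ and $W_j$ sum to at most $K^j$. Hence (7) converges, holomorphically in all variables, in the region*
$$K^2|\tau|^2(1+|L|)<1. \tag{9}$$

*Proof.* With $W_0=X_{-1}=0$, substitution gives
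$$(j-2+\partial)W_j=-bW_{j-1}-k\sum_{j_1+j_2=j-1}X_{j_1}X_{j_2},$$
$$\begin{aligned}(j+1+\partial)(j-4+\partial)X_j={}&-p(j-2+\partial)X_{j-1}+qX_{j-2}\\&+2\sum_{\substack{j_1+j_2+j_3=j\\ j_1,j_2,j_3<j}}X_{j_1}X_{j_2}X_{j_3}-\sum_{l=1}^jW_lX_{j-l}.\end{aligned}$$
The operators on the left are invertible on polynomials and preserve degree, except those for $W_2$ and $X_4$. Each exception introduces one constant.

- For $j=1$, we get $W_1=k$ and $X_1=(k-p)/6$.
- For $j=2$, we get $\partial W_2=-k(b+2X_1)=6\alpha$, and $W_2-6X_2$ is a constant depending only on $\mu$.
- For $j=3$, we get $\partial W_3=-(6b+2k)\alpha$ and $-4\partial X_3=\alpha(-p+6X_1+6b+k)=2\alpha h$.
- For $j=4$, $W_4$ has degree at most one. The only terms on the right that could be quadratic in $L$ combine to $(6X_2-W_2)X_2$, which is linear. So $\deg X_4\le2$.

The remaining degree bounds follow by induction.

Use the sum of the absolute coefficients as a norm. On polynomials of degree at most $j/2$ we have $\|\partial\|\le j/2$. Hence $\|(j+l+\partial)^{-1}\|\le(j/2+l)^{-1}$ for $j\ge10$ and $l\in\{-4,-2,1\}$. For large $C$, the recursion then shows that $\sum_{j\ge1}(\|X_j\|+\|W_j\|)y^j$ is majorized by the solution of
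$$G=C\Big(\frac y{1-y}+(y+y^2)G+(1+y)G^2+G^3\Big),\qquad G(0)=0.$$
This solution is holomorphic near $0$ by the implicit function theorem. ∎

For $\sigma=10$ and $b=8/3$, (8) agrees with Table 1 of [19]. The region (9) meets each horizontal line of the $L$-plane in a left half-line. It is connected, and remains so when restricted to $|\tau|<\rho$.

Call $t_*$ a **ψ-point** of $\theta$ if, after continuation along some path, $(\pm X,w)$ is given by (7). We also require this to hold for all complex data near $\theta$, with $t_*,\beta,\gamma$ depending holomorphically on the data.

**Lemma 2.** *Let $F$ be a nonconstant solution of (6), with a regular point $\xi_0$ and a pole $\xi_1$. Suppose that $\lambda_n\to0$ and that, on some branches of the solution with data $\theta$,*
$$(\lambda_nX,\lambda_n^2X',\lambda_n^2w)(\hat t_n+\lambda_n\xi_0)\to(F(\xi_0),F'(\xi_0),v).$$
*Then for large $n$ there is a ψ-point at $\hat t_n+\lambda_n(\xi_1+o(1))$. It is reached from $\hat t_n+\lambda_n\xi_0$ by a path within $O(|\lambda_n|)$ of $\hat t_n$.*

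*Proof.* By symmetry, let the residue at $\xi_1$ be $1$. The Laurent series of $(F,v)$ there is a series (7) with $\mu=0$. For such series,
$$w=6\beta,\qquad H=7\beta^2-10\gamma.$$
Choose $\xi_2$ near $\xi_1$, inside the region of convergence, with $F'(\xi_2)\ne0$. Consider the map from (centre, $\beta$, $\gamma$) to the state $(X,X',w)$ at $\xi_2$.

Its differential is invertible at $\mu=0$. Indeed, a kernel vector leaves $w$ and $H$ unchanged, so its $\beta$ and $\gamma$ components vanish. Moving the centre changes $X$ at the nonzero rate $-F'(\xi_2)$.

By the implicit function theorem, for small $\mu$ every nearby state belongs to a series (7), whose centre and constants are holomorphic in the state and in $\mu$.

Join $\xi_0$ to $\xi_2$ by a path avoiding the poles of $F$. The rescaled parameters tend to $0$, so the rescaled solutions converge to $(F,v)$ along this path. The preceding conclusion therefore applies for large $n$. Undoing the scaling preserves the form (7). Finally, the state at the end of a fixed path is holomorphic in $\theta$. ∎

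We next extract the leading logarithms, as in [17]. For a series (7), let $f_l$ be the coefficient of $L^l$ in $X_{2l}$, and put
$$F(\xi)=\sum_{l\ge0}f_l\xi^{2l-1}=\frac1\xi+\alpha\xi+\cdots. \tag{10}$$
Take
$$\lambda_n=(2\pi in)^{-1/2},\qquad \tau=\lambda_n\xi,\qquad L=2\pi in+\operatorname{Log}\lambda_n+\operatorname{Log}\xi,$$
so that $\lambda_n^2L\to1$. By Lemma 1 and dominated convergence, $\lambda_nX\to F$ uniformly near a small $\xi_0>0$. Likewise, $\lambda_n^2w$ tends to a power series with constant term $6\alpha$. The limit solves (4) with $\mu=0$, so that power series is constant and
$$F''=2F^3-6\alpha F. \tag{11}$$
If $\alpha\neq0$, then $F$ is periodic and has a pole $\xi_1\ne0$.

**Lemma 3.** *Every admissible $\theta$ has a ψ-point. Every ψ-point $t_*$ is a limit of ψ-points $t_n\ne t_*$, reached from it by paths inside any prescribed disc about $t_*$.*

*Proof.* The second statement follows from Lemma 2, applied to (10) with $\hat t_n=t_*$.

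For the first, we begin by showing that the solution is not entire. Suppose it is, and use
$$\sigma x_3=q-p\frac{x_1'}{x_1}-\frac{x_1''}{x_1},\qquad \frac{x_2}{x_1}=1+\frac{x_1'}{\sigma x_1},\qquad x_1x_2=x_3'+bx_3.$$
If $x_1$ is a polynomial, then $x_3$ is bounded and hence constant. So $x_1x_2$ is constant, although both factors have positive degree.

If $x_1$ is transcendental, call a quantity small when it is $o(1)$ times the Nevanlinna characteristic of $x_1$, outside a set of radii of finite measure. By the lemma on the logarithmic derivative [20], the characteristic of $x_3$ and the proximity function of $x_2/x_1$ are small. So is the characteristic of $x_1x_2$. Since $x_2^2=(x_2/x_1)(x_1x_2)$ and $x_2$ is entire, the characteristic of $x_2$ is small too. If $x_2\not\equiv0$, the same follows for $x_1=(x_1x_2)/x_2$, which is absurd. If $x_2\equiv0$, then (1) gives $x_3=r$ and $br=0$, which is excluded.

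Hence the state is unbounded on some radius of the disc of convergence at $0$. On this radius $|X|^2/(1+|w|)$ is unbounded. Otherwise Gronwall's inequality and (4) would bound $w$, then $X$, then $X'$.

Choose points $\hat t_n$ where this ratio tends to infinity, and set $\lambda_n=(|X|+|X'|^{1/2})^{-1}$ there. Then $\lambda_n\to0$ and $\lambda_n^2w\to0$. A subsequence of $(\lambda_nX,\lambda_n^2X')$ has a nonzero limit. The solution of $F''=2F^3$ with these initial data is nonconstant, and Lemma 2 applies. ∎

### 3.2. Breaking the modulating signal, the parameters and the plaintext

For a series (7), equations (5) and (8) give $V=\sum_jV_j(L)\tau^{j-3}$, where
$$V_0=-2,\qquad V_1=p,\qquad V_2=q-\alpha,\qquad \partial V_3=\alpha(h-p).$$
For $l\ge2$, the coefficient of $L^l$ in $V_{2l}$ is $-(2l-1)(2l-2)f_l$. Adding a holomorphic function to $V$ therefore changes none of the numbers
$$p,\qquad q-\alpha,\qquad \alpha(h-p),\qquad f_l\quad(l\ge2). \tag{12}$$

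**Lemma 4.** *For admissible parameters, the numbers (12) determine $(\sigma,r,b)$. If their first variations vanish, so do those of $(\sigma,r,b)$.*

*Proof.* Let two series have the same numbers (12), and put $\Delta=\tilde\alpha-\alpha$. Then $\tilde F=F+\Delta\xi$. Subtracting the two equations (11) gives
$$\Delta\,(6\xi F^2+6\Delta\xi^2F+2\Delta^2\xi^3-6F-6\tilde\alpha\xi)=0.$$
The bracket has a double pole at $\xi_1\ne0$, so $\Delta=0$. Since $\alpha\neq0$, the numbers (12) now give $p,q,h$, and these give $\sigma,r,b$.

For a first variation $\delta$, we have $\delta F=\xi\,\delta\alpha$. Then (11) gives $(\xi F^2-F-\alpha\xi)\,\delta\alpha=0$, and the same argument applies. ∎

**Theorem 1.** *Let $\theta,\tilde\theta$ be admissible, and let $g,m,\tilde g,\tilde m$ be entire with $g\not\equiv0$. If the two ciphertexts agree on an interval of positive length, then $\tilde Z$ equals $Z$ or its mirror image.*

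*Proof.* If $\tilde g\equiv0$, then $u$ is meromorphic in the plane. By Lemma 3 its poles would accumulate, which is impossible. So
$$\tilde V=aV+c,\qquad a=\frac{\tilde\sigma g}{\sigma\tilde g},\qquad c=\frac{\tilde\sigma(m-\tilde m)}{2i\tilde g}.$$
By Lemma 3 we can choose a ψ-point $t_*$ of $\theta$ and a disc $D$ about it containing no zero of $g\tilde g$. Deform the path to $D$ slightly so that it avoids these zeros. Let $t_n\to t_*$ be the ψ-points reached inside $D$.

By (5), $\tilde X$ solves the linear equation
$$\tilde X''+\tilde p\tilde X'-\tilde q\tilde X=-(aV+c). \tag{13}$$
It therefore continues along all these paths. The function $\tilde w=\tilde V/\tilde X+2\tilde X^2$ continues meromorphically, and (4) persists for $(\tilde X,\tilde w)$.

*Step 1: the modulating signal.* Approach $t_\circ\in\{t_*,t_1,t_2,\dots\}$ along a ray. Consider asymptotic expansions $\sum_{j\ge j_0}P_j(L)\tau^j$, with polynomial $P_j$, that can be differentiated termwise. They are unique. They are preserved by sums, products and integration, and by division by an expansion whose leading coefficient is a nonzero constant.

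Variation of constants in (13) gives such an expansion for $\tilde X$, with leading term $\pm a(t_\circ)/\tau$. Consequently
$$\tilde w=(2a(t_\circ)^2-2)\tau^{-2}+\cdots.$$
The second equation in (4) gives $\tilde w'=O(\tau^{-2})$, which forces $a(t_\circ)^2=1$. In particular, up to sign, the expansion of $(\tilde X,\tilde w)$ is one of the series in Lemma 1.

Since the $t_n$ accumulate in $D$, we have $a\equiv\pm1$. Passing to the mirror image if necessary, let $a\equiv1$.

*Step 2: the parameters.* Now $\tilde V-V=c$ is holomorphic at $t_*$, so the numbers (12) agree. Lemma 4 gives equal parameters. Then $a\equiv1$ gives $\tilde g=g$.

*Step 3: the state and the plaintext.* The difference $Y=\tilde X-X$ solves $Y''+pY'-qY=-c$. It thus extends to a single-valued holomorphic function on $D$. At each $t_n$, the two expansions have the same sign and the same $X_0,X_1$, so $Y(t_n)=0$. Hence $Y\equiv0$. Equations (1) now give equal states, and (2) gives $\tilde m=m$. ∎

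**Corollary.** *Let the time axis be cut into intervals in an unknown, locally finite way. Suppose that the state is continuous. Suppose also that on each interval the parameters are constant, the data are admissible, and $g\not\equiv0$ and $m$ are restrictions of entire functions. Then, within this class, the ciphertext determines the parameters, state, $g$ and $m$ on every interval, up to one global mirror symmetry.*

*Proof.* Apply Theorem 1 on the common refinement of two candidate partitions. The sign cannot change at a cut, because $(x_1,x_2)$ is continuous and nonzero. ∎

The corollary gives $b(t)$, so it breaks chaotic switching at every bit rate. It covers the aperiodic signals $t^2\bmod1$ and $(t\cos(\omega t+\phi_0))\bmod1$ tried in [8]. It also covers random or chaotic sequences converted to a waveform by holding or by spline interpolation, wherever that waveform does not vanish identically.

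To handle noise we need the linearized form of Theorem 1.

**Lemma 5.** *Let $t_*$ be a ψ-point of an admissible $\theta$. Let $g,\delta g,\delta m$ be holomorphic on a disc $D$ about $t_*$, with $g$ zero-free. Let $\delta u$ be the derivative of $u$ in a direction $\delta\theta$. If*
$$g\,\delta u+u\,\delta g+\delta m=0$$
*on a segment in $D$ lying in the region (9), then $\delta\theta=0$.*

*Proof.* The identity reads $\delta V=aV+c$, with $a,c$ holomorphic in $D$. It continues to each ψ-point $t_\circ\in\{t_*,t_1,\dots\}$ reached inside $D$. Differentiating the series there gives
$$\delta V=-V'\,\delta t_\circ\pm\sum_j\delta V_j\,\tau^{j-3}.$$
The terms in $\tau^{-4}$ give $\delta t_\circ=0$. Since $\delta V_0=0$, those in $\tau^{-3}$ give $a(t_\circ)=0$. Hence $a\equiv0$, and Lemma 4 gives $\delta\sigma=\delta r=\delta b=0$.

Now $\delta X$ solves the linear equation of Step 3, so it is holomorphic on $D$. It vanishes at every $t_n$, because $\delta t_n=\delta X_0=\delta X_1=0$. Thus $\delta X\equiv0$, and (1) gives $\delta\mathbf x\equiv0$. ∎

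### 3.3. Breaking a noisy ciphertext

Fix any window $I=[-T,T]$, and let $\|\cdot\|$ be the maximum norm on $I$. Let $\mathcal B$ be the set of real entire functions with
$$|f^{(j)}(0)|\le B\Omega^j\qquad(j\ge0).$$
By Bernstein's inequality, $\mathcal B$ contains all real signals bounded by $B$ with spectrum in $[-\Omega,\Omega]$. Its members satisfy $|f(t)|\le Be^{\Omega|t|}$, and it is compact under locally uniform convergence.

Fix a compact set $\Theta$ of admissible data and a number $\kappa>0$. Put
$$\mathcal K=\{(\theta,g,m)\in\Theta\times\mathcal B\times\mathcal B:\ \|g\|\ge\kappa\}.$$
We measure errors by
$$d(Z,\tilde Z)=|\theta-\tilde\theta|_\infty+\max_{|t|\le T}|g-\tilde g|+\max_{|t|\le T}|m-\tilde m|,$$
with $t$ complex, minimized over $\tilde Z$ and its mirror image. Write
$$N=\log(1/\varepsilon),\qquad \Lambda(\varepsilon)=\exp(N/\log N)=\varepsilon^{-o(1)}.$$
Constants below may depend on $\Theta,B,\Omega,\kappa,T$, but never on $\varepsilon$.

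**Theorem 2.** *There are $C$ and $\varepsilon_0>0$ such that, for all $Z\in\mathcal K$ and $\tilde Z\in\Theta\times\mathcal B\times\mathcal B$,*
$$\|s-\tilde s\|\le\varepsilon\le\varepsilon_0\quad\Longrightarrow\quad d(Z,\tilde Z)\le\varepsilon\Lambda(\varepsilon)^C.$$
*If $g,m,\tilde g,\tilde m$ are sums of a fixed number of sinusoids with frequencies in $[0,\Omega]$, the bound improves to $C\varepsilon$, with constants depending also on that number.*

*Proof.* Suppose not. Then there are pairs $Z_n,\tilde Z_n$ and $\varepsilon_n\to0$ violating the bound with $C=n$. Pass to a subsequence along which both transmissions converge. By Theorem 1, after mirroring, they have the same limit $(\theta,g,m)$.

We drop the index $n$ where possible and write $\Delta$ for differences within a pair. It suffices to prove the bound along this sequence with some fixed $C$.

*Step 1: an estimate near a singularity.* Choose a ψ-point $t_*$ of $\theta$ with $g(t_*)\ne0$. The function (10) is not rational, so some $f_l$ with $l\geq2$ is nonzero and some $V_j$ is nonconstant. Hence the values of $u$ at $L$ and $L+2\pi i$ are not identically equal. Their difference has isolated zeros.

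We can therefore choose a small closed disc $D=\{|t-t_*|\le\rho\}$ such that:

- $g$ has no zero in $D$;
- (9) holds for $0<|\tau|\le\rho$ and $0\le\operatorname{Im}L\le4\pi$;
- the values of $u$ on these two turns around $\partial D$ differ at every point.

Let $\Gamma$ consist of the two turns, followed by a short radial segment into $D$. Put
$$E=|\Delta\theta|_\infty+\max_D|\Delta g|+\max_D|\Delta m|.$$
We claim that, for large $n$,
$$E\le C\max_\Gamma|\Delta s|. \tag{14}$$

On $\Gamma$,
$$\Delta s=u_n\Delta g+\tilde g_n\Delta u+\Delta m,\qquad \Delta u=O(|\Delta\theta|_\infty). \tag{15}$$
Subtracting the two turns eliminates $\Delta m$. This bounds $\Delta g$, and then $\Delta m$, on $\partial D$. By the maximum principle,
$$\max_D|\Delta g|+\max_D|\Delta m|\le C\big(\max_\Gamma|\Delta s|+|\Delta\theta|_\infty\big).$$

If (14) fails, then $\max_\Gamma|\Delta s|=o(|\Delta\theta|_\infty)$ along a subsequence. Divide (15) by $|\Delta\theta|_\infty$. By Montel's theorem, the normalized differences converge, along a further subsequence, to a unit vector $\delta\theta$ and functions $\delta g,\delta m$ holomorphic inside $D$. On the radial segment they satisfy the identity of Lemma 5, a contradiction.

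*Step 2: returning to the window.* Let $D_R$ be a disc of radius $R$ about $t_*$. Choose it so that its interior contains $\{|t|\le T\}$, $D$ and the path from $I$ to $\Gamma$. Define $E_R$ like $E$, with $D_R$ in place of $D$. Then $d\le E_R$.

On a fixed neighbourhood of $I$, and on a fixed chain of discs along the path and $\Gamma$, we have $|\Delta s|\le CE_R$. Apply the two-constants theorem near $I$ and the three-circles theorem along the chain. Together with (14), this gives a fixed $\vartheta\in(0,1)$ such that
$$E\le C\varepsilon^\vartheta E_R^{1-\vartheta}. \tag{16}$$

*Step 3: using the growth bound.* Put $\eta=\max(E,\varepsilon)$, which tends to $0$. On the circle of radius $\log(1/\eta)$ about $t_*$, both $\Delta g$ and $\Delta m$ are bounded by $\eta^{-C}$. Apply the three-circles theorem with radii $\rho$, $R$ and $\log(1/\eta)$. The outer circle has weight $O(1/\log\log(1/\eta))$, so
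$$E_R\le\eta\Lambda(\eta)^C\le\eta\Lambda(\varepsilon)^C.$$
With (16) this gives $\eta\le C\varepsilon^\vartheta\eta^{1-\vartheta}\Lambda(\varepsilon)^C$. Hence $\eta$, and then $E_R$, is at most $\varepsilon\Lambda(\varepsilon)^{C'}$ for a fixed $C'$.

For sums of sinusoids, $\Delta g$ and $\Delta m$ solve monic linear equations of bounded order with bounded constant coefficients. Cauchy's estimates at $t_*$ and Gronwall's inequality give $E_R\le CE$. Then (16) gives $E_R\le C'\varepsilon$. ∎

For the signal (3) with $A,\omega>0$, the modulation key follows from the derivatives of $g$ at $0$:
$$\omega^2=-\frac{g'g'''+g''g^{(4)}}{g'^2+g''^2},\qquad Ae^{i\phi_0}=-\frac{g''}{\omega^2}-\frac{ig'}{\omega},\qquad AM=g+\frac{g''}{\omega^2}.$$
Positivity of $g$ removes the mirror ambiguity. By Cauchy's estimates, the bounds of Theorem 2 also hold for $(A,\omega,\phi_0,M)$ when $A$ and $\omega$ are bounded away from zero.

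In particular, in both configurations studied in [8], a window with constant parameters determines all seven numbers $\sigma,r,b,A,\omega,\phi_0,M$ with error $O(\varepsilon)$.

### 3.4. An iterative algorithm

**Theorem 3.** *For each class $\mathcal K$ there is an algorithm with the following property. For small $\varepsilon$, given $O(N)$ samples in $I$ of the ciphertext of any $Z\in\mathcal K$, each with error at most $\varepsilon$, it returns $\tilde Z$ with $d(Z,\tilde Z)\le\varepsilon\Lambda(\varepsilon)^C$. It uses $N^{O(1)}$ bit operations.*

*Proof.* We may take $B$ and $\Omega$ rational. Fix a compact admissible neighbourhood $\Theta'$ of $\Theta$.

The ciphertexts from $\Theta'\times\mathcal B\times\mathcal B$ are holomorphic and uniformly bounded near $I$. Each is therefore within $\varepsilon$, on $I$, of a polynomial of degree $n=O(N)$ [21, Ch. 8].

Sample at the $4n$ Chebyshev nodes of $I$. By Bernstein's inequality for $P(T\cos\varphi)$, a polynomial $P$ of degree $n$ has norm at most twice its maximum at these nodes. Thus
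$$\|s-\tilde s\|\le2\max_{\rm nodes}|s-\tilde s|+6\varepsilon. \tag{17}$$

Let $\hat s$ denote the samples. Choose a large constant $C_1$, and then a small constant $\eta_0$.

- **Step 1.** Fix a finite $\eta_0$-net for $\mathcal K$, consisting of triples with rational $\theta$ within $\eta_0$ of $\Theta$ and rational polynomials in $\mathcal B$. It does not depend on $\varepsilon$. Run the next steps from each of its points $Z_0$, starting with $l=0$.
- **Step 2.** By linear programming, find $\theta_{l+1}$ and polynomials $g_{l+1},m_{l+1}\in\mathcal B$ of degree at most $N$ such that, at all nodes,
$$|\theta_{l+1}-\theta_l|_\infty\le\eta_l,\qquad |g_{l+1}-g_l|\le2\eta_l,$$
$$\big|g_{l+1}u_{\theta_l}+g_l\nabla_\theta u_{\theta_l}\cdot(\theta_{l+1}-\theta_l)+m_{l+1}-\hat s\big|\le C_1(\eta_l^2+\varepsilon).$$
If there is no solution, discard this starting point.
- **Step 3.** If $\eta_l^2\le\varepsilon$, output $Z_{l+1}$. Otherwise set $\eta_{l+1}=\eta_l^{3/2}$, increase $l$, and return to Step 2.

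*Every output is accurate.* For small $\eta_0$, all iterates stay in $\Theta'$. The first two constraints make the linearization error $O(\eta_l^2)$. By (17), the ciphertext of any feasible point is within $C_2(\eta_l^2+\varepsilon)$ of $s$.

Apply Theorem 2 with $\Theta'$. In the last round it gives the stated accuracy. In earlier rounds it gives
$$d(Z,Z_{l+1})\le2C_2\eta_l^2\,\Lambda(2C_2\eta_l^2)^C\le\eta_{l+1},$$
provided that $\eta_0$ is small enough.

*Some run produces an output.* Suppose that $d(Z,Z_l)\le\eta_l$. Truncating the Taylor series of $g$ and $m$ at degree $N$ changes them by $e^{-N\log N+O(N)}\le\varepsilon\le\eta_l$. So the truncation of $Z$, or of its mirror image, is feasible if $C_1$ is large. By induction, a run starting within $\eta_0$ of $Z$ is never discarded.

*Cost.* Each run has $O(\log N)$ rounds. Each linear program has $O(N)$ unknowns and constraints. The values $u_{\theta_l}$ and $\nabla_\theta u_{\theta_l}$ can be computed to $O(N)$ bits in polynomial time, by the Taylor method with a fixed step and order $O(N)$. Rounding the data and iterates to $O(N)$ bits, with Taylor coefficients rounded towards zero, changes only the constants. Linear programming takes polynomial time [22]. ∎

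For chaotic switching, apply Theorem 3 to a window inside each bit, with the data of these windows in $\mathcal K$. Once the error is below a quarter of the gap between the two values of $b$, all bits are separated correctly.

## 4. Discussions on the performance of the attack

### 4.1. The precision is optimal

The ratio $N/\log N$ also appears in the extrapolation of entire functions [23]. The next result shows that it cannot be removed here. The construction is of the kind used for superoscillating signals.

**Theorem 4.** *Let $Z\in\mathcal K$ have $\theta$ in the interior of $\Theta$. Let $m$ be bounded by $B/2$, with spectrum in $[-\Omega,\Omega]$. There is $c_0>0$ such that, for all small $\varepsilon$, some $\tilde Z\in\mathcal K$ with $\tilde g=g$ and $\tilde m$ in the same band satisfies*
$$\|s-\tilde s\|\le\varepsilon,\qquad |\tilde b-b|\ge\varepsilon\Lambda(\varepsilon)^{c_0},\qquad \|\tilde m-m\|\ge\varepsilon\Lambda(\varepsilon)^{c_0}.$$

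*Proof.* Obtain $\tilde\theta$ by replacing $b$ with $b+\eta$. The function $\Phi=g(u_\theta-u_{\tilde\theta})$ is holomorphic and $O(\eta)$ on a fixed neighbourhood of $I$. Lemma 5 gives $\partial u/\partial b\not\equiv0$, so $\|\Phi\|\ge c_1\eta$ for some $c_1>0$ and all small $\eta$.

Put $y(t)=(n/\Omega)\sin(\Omega t/n)$. It maps $I$ into $I$, and its local inverse $t(y)$ tends to the identity on compact sets as $n\to\infty$. For large $n$, $\Phi(t(y))$ is thus holomorphic and $O(\eta)$ on a fixed neighbourhood of $I$. So there are constants $C_0$ and $\varrho>1$, and a real polynomial $P$ of degree at most $n$, with
$$|P(y)-\Phi(t(y))|\le C_0\eta\varrho^{-n}\qquad(y\in I).$$

The function $f(t)=P(y(t))$ is a trigonometric polynomial with spectrum in $[-\Omega,\Omega]$. Chebyshev's bound for the growth of a polynomial outside an interval gives
$$\sup_{\mathbb R}|f|\le C\eta\Big(\frac{2n}{\Omega T}\Big)^n.$$

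Take $n=\lfloor N/(2\log N)\rfloor$ and $\eta=\varepsilon\varrho^n/C_0$. Then $\eta\to0$ and $\sup|f|\le e^{-N/2+o(N)}$. Hence $\tilde m=m+f$ lies in $\mathcal B$ for small $\varepsilon$.

Finally, $\|s-\tilde s\|=\|\Phi-f\|\le\varepsilon$ and $\|f\|\ge c_1\eta-\varepsilon$. Any positive $c_0<\frac12\log\varrho$ works. ∎

The observation $s$ is consistent with both transmissions. Every attack therefore errs by at least half of each gap on one of them, even if it knows $g$ and sees the whole window. So Theorems 2 and 3 are optimal up to the value of $C$.

### 4.2. A cryptographic assessment

In [8] it was argued that the modulation key and the Lorenz key can be attacked one after the other. Theorem 1 shows more. Even a fresh random band-limited modulating signal leaves no uncertainty about the plaintext in an exactly observed ciphertext. Theorem 3 shows that, within a fixed class, each further digit of the key costs only polynomial work, provided that the ciphertext is measured with matching precision.

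The results have three limitations.

1. Some restriction on the signals is necessary. If $m$ is only assumed real-analytic, every key explains every ciphertext, through $\tilde m=s-\tilde g\tilde u$.
2. The unfiltered output of a second smooth chaotic oscillator generally has singularities of its own. Such a modulating signal is not covered.
3. The constants in Theorems 2 and 3, including $\varepsilon_0$ and the size of the starting net, come from compactness. They may be very unfavourable for short windows or large bandwidths. No experiments are reported, and no claim is made about a particular noise level in hardware. For periodic modulation, the averaging method of [8] remains the simpler way to get a rough estimate.

## 5. Conclusion

Earlier attacks on the Bu–Wang and Wu–Hu–Zhang schemes used periodicity to estimate the modulating signal. This paper has proved that the ciphertext determines every secret of the sender for all piecewise entire modulating signals and plaintexts, provided that the modulating signal does not vanish on an interval. For band-limited signals, recovery from noisy samples takes polynomial time and has optimal dependence on the noise level. Making the modulating signal aperiodic within these classes therefore does not make the secrets unidentifiable.
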